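# Kibble–Zurek Scaling in Strongly Interacting Lattice Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Kibble–Zurek scaling for a family of frustration-free lattice models with finite-range interactions of arbitrary strength. It includes the non-integrable XYZ chain in a field and interacting fermions in two and three dimensions. Throughout a linear ramp across the critical point, the density of excitations is at most $C\tau_Q^{-d\nu/(1+z\nu)}$, uniformly in the system size, and the exponent in this uniform bound is optimal. In the critical region the density converges to a scaling function that does not depend on the interaction. The probability of ending in the ground state approaches that of free fermions, again uniformly in the size. When the interaction conserves the number of quasiparticles, we also prove a matching lower bound on the final density in the thermodynamic limit.

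**Contents**

1. Introduction
2. Dynamics of an interacting quantum phase transition
   - 2.1. The models and the result
   - 2.2. Bogoliubov quasiparticles and the moving frame
   - 2.3. Rate of change of the excitation energy
   - 2.4. KZM from a differential inequality
   - 2.5. The scaling function from independent two-level systems
   - 2.6. KZM with interactions in the critical region
   - 2.7. Fidelity after a complete transition
   - 2.8. Survival of excitations in the gapped phase
   - 2.9. XYZ chain: transition along the factorising line
   - 2.10. Fermions in two and three dimensions
   - 2.11. Summary
3. Open problems

## 1. Introduction

A quantum simulator that prepares an ordered state by a slow ramp usually has to cross a critical point. The error made there is estimated by the Kibble–Zurek mechanism (KZM) [2–4], the central theme of Dziarmaga's review [1]. If the distance from the critical point varies as $\epsilon=t/\tau_Q$, then KZM predicts a density of excitations

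$$n_{\rm ex}\simeq \tau_Q^{-\frac{d\nu}{1+z\nu}}\,\mathcal F(\epsilon/\hat\epsilon),\qquad \hat\epsilon=\tau_Q^{-\frac1{1+z\nu}}. \tag{1}$$

In Ref. [1] this law is supported by a scaling argument, by adiabatic perturbation theory, and by exact solutions of quadratic models. Universality of the function $\mathcal F$ has been formulated as a scaling hypothesis [5], and the scaling has been tested numerically in non-integrable systems [6]. The law is not automatic. It fails along generic paths through a multicritical point [1], and a departure from it has been reported in the frustration-free Fredkin chain [7].

Rigorous results on interacting systems cover other regimes. The adiabatic theorems of Ref. [8] are uniform in the volume, but they need a gap that stays open. The theorem of Ref. [9] allows a gapless spectrum, but it concerns the linear response of weakly interacting fermions. We know of no earlier proof of Eq. (1) for a non-integrable model with short-range interactions.

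Here we give such a proof, with no assumption of weak coupling or of equilibrium scaling. Our models generalise the factorising line of the XYZ chain [10], whose gap was established by Katsura, Schuricht and Takahashi [11] through comparison with free fermions. Related constructions appear in Ref. [12]. For the free XY chain the corresponding exponent $1/3$ is known [13], and power counting for a dilute gas suggests that the interactions are irrelevant [14]. The difficulty is to control them in real time, at any volume, during a whole ramp. We borrow the moving frame from adiabatic theory [15], and the counting of particles outside a reference state from mean-field theory [16]. The new ingredient is a pair of operator inequalities with exact leading coefficients, derived in Section 2.3.

## 2. Dynamics of an interacting quantum phase transition

### 2.1. The models and the result

Consider $s$ species of fermions on a $d$-dimensional cubic lattice with antiperiodic boundary conditions. Its side $L$ is even and exceeds twice the range of the Hamiltonian. The index $j=(\mathbf r,\alpha)$ labels the $V=sL^d$ orbitals. Given translationally invariant matrices $F,G$ of finite range, we define for $|\epsilon|\le1$

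$$q_j=\sum_l\left(F_{jl}c_l+\epsilon\,G_{jl}c_l^\dagger\right),\qquad H=H_0+H_1=\sum_jq_j^\dagger q_j+\sum_jq_j^\dagger W_jq_j. \tag{2}$$

We make three assumptions.

**(A)** $FG^T+GF^T=0$. The Fourier symbols satisfy $F_kF_k^\dagger=f_k^2\mathbb 1$ and $G_kG_k^\dagger=b_k^2\mathbb 1$. The functions $f_k,b_k\ge0$ are even and do not vanish outside $\{0,\pi\}^d$. Moreover, $b_k^2=1+O(f_k^2)$.

**(B)** The function $f$ has at least one zero. At each zero $k_*$ the ratio $f_k/|k-k_*|^m$ has a finite positive limit, with a common $m$ such that $\sigma\equiv d/m<4$.

**(C)** Each $W_j(\epsilon)$ is Hermitian, even in the fermions, and supported within a fixed distance of $j$. It is continuously differentiable, with $\|W_j\|$ and $\|\partial_\epsilon W_j\|$ uniformly bounded. It satisfies $1+W_j\ge w>0$, and $W_j(0)$ annihilates the empty lattice.

The $W_j$ need be neither small nor translationally invariant. Below, $C$ and $c$ denote positive constants that depend only on $F$, $G$ and the bounds in (C).

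By (A) we have $\{q_j,q_l\}=0$. The Fourier components of $q_j$ are $\sqrt{\omega_k}\,\gamma_{k\alpha}$, where the $\gamma_{k\alpha}$ are canonical fermions and

$$\omega_k=f_k^2+\epsilon^2b_k^2,\qquad c(f_k^2+\epsilon^2)\le\omega_k\le C(f_k^2+\epsilon^2).$$

With $N=\sum\gamma_{k\alpha}^\dagger\gamma_{k\alpha}$ it follows that

$$wH_0\le H\le CH_0,\qquad c\epsilon^2N\le H\le CN. \tag{3}$$

Thus $H$ and $H_0$ share the ground state $\Omega(\epsilon)$ annihilated by all $\gamma_{k\alpha}$, and their gaps are comparable. There is an isolated critical point at $\epsilon=0$ with $z=2m$ and $\nu=1/m$. The scales of KZM are

$$\hat\epsilon=\tau_Q^{-1/3},\qquad \hat\xi=\hat\epsilon^{-1/m},\qquad \tau_Q^{-d\nu/(1+z\nu)}=\hat\epsilon^{\,\sigma}.$$

By the *KZ limit* we mean $\tau_Q\to\infty$ together with $L/\hat\xi\to\infty$. This includes taking $L\to\infty$ first.

Let $\rho(\lambda)$ be the fraction of momenta with $f_k\le\lambda$. The antiperiodic momenta stay at least $\pi/L$ away from the zeros of $f$. Counting lattice points near these zeros gives

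$$\rho(\lambda)\le C\lambda^\sigma\ \text{ for all }L,\qquad \hat\epsilon^{-\sigma}\rho(\lambda\hat\epsilon)\to A\lambda^\sigma\ \text{ in the KZ limit}, \tag{4}$$

which defines a constant $A>0$.

The scaling function comes from the equations

$$\frac{du}{dx}=-\frac\lambda E\,v,\qquad \frac{dv}{dx}=\frac\lambda E\,u-2iEv,\qquad E=\lambda^2+x^2, \tag{5}$$

with $(u,v)\to(1,0)$ as $x\to-\infty$. We put $p(\lambda,x)=|v|^2$ and

$$\mathcal F(x)=\sigma\int_0^\infty p(\lambda,x)\,\lambda^{\sigma-1}d\lambda. \tag{6}$$

The ramp runs between fixed values $-1\le\epsilon_i<0<\epsilon_f\le1$. The state obeys $i\,d\psi/d\epsilon=\tau_QH\psi$ with $\psi(\epsilon_i)=\Omega(\epsilon_i)$. We write

$$n_{\rm ex}=\langle N\rangle/V,\qquad e=\langle H\rangle/V,\qquad P_{\rm GS}=|\langle\Omega(\epsilon_f)|\psi(\epsilon_f)\rangle|^2.$$

A superscript $0$ refers to the same ramp with $W_j=0$.

**Theorem.** *Assume (A)–(C), let $\kappa=\frac12\min(\sigma,1)$, and let $\tau_Q$ be sufficiently large.*

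*(i) For every $L$ and at every point of the ramp,*

$$n_{\rm ex}\le C\hat\epsilon^{\,\sigma},\qquad e\le C(\epsilon^2+\hat\epsilon^2)\,\hat\epsilon^{\,\sigma}. \tag{7}$$

*(ii) Let $\epsilon/\hat\epsilon\to x\in(-\infty,\infty]$ with $|\epsilon|\le\hat\epsilon^{\,1-\kappa/16}$. Then in the KZ limit*

$$\hat\epsilon^{-\sigma}n_{\rm ex}\to A\mathcal F(x), \tag{8}$$

*and $0<\mathcal F(\infty)<\infty$. At the end of the ramp, in the same limit,*

$$\limsup\,\hat\epsilon^{-\sigma}n_{\rm ex}(\epsilon_f)\le A\mathcal F(\infty)+C\epsilon_f^\kappa. \tag{9}$$

*(iii) For every $L$ we have $|P_{\rm GS}-P_{\rm GS}^0|\le C\hat\epsilon^{\,\kappa/32}$. As $\tau_Q\to\infty$, $P_{\rm GS}\to1$ if $L/\hat\xi\to0$, and $P_{\rm GS}\to0$ if $L/\hat\xi\to\infty$. Moreover, $\sup_Ln_{\rm ex}(\epsilon_f)\ge c\hat\epsilon^{\,\sigma}$.*

*(iv) Suppose also that $W_j$ is a normally ordered polynomial in the $q_l^\dagger,q_l$ with constant, translationally invariant coefficients. Suppose that each monomial has the same non-zero number of factors $q^\dagger$ and $q$. Then in the KZ limit all limit points of $\hat\epsilon^{-\sigma}n_{\rm ex}(\epsilon_f)$ lie in an interval $[c,C]$. They differ from $A\mathcal F(\infty)$ by at most $C\epsilon_f^{1+\sigma/2}$.*

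The rest of this Section is organised as follows. Sections 2.2 and 2.3 contain static estimates. Part (i) is proved in Section 2.4, part (ii) in Sections 2.5 and 2.6, part (iii) in Section 2.7, and part (iv) in Section 2.8. Examples follow.

### 2.2. Bogoliubov quasiparticles and the moving frame

Let $a_\mu$ and $\bar a_\mu$, with $\mu=(k,\alpha)$, be the Fourier components of $f^{-1}Fc$ and $b^{-1}Gc^\dagger$. They are unitary combinations of the $c_{k\beta}$ and of the $c_{-k\beta}^\dagger$, respectively. With $\theta_k=\arctan(\epsilon b_k/f_k)$ we have

$$\gamma_\mu=\cos\theta_k\,a_\mu+\sin\theta_k\,\bar a_\mu,\qquad \bar\gamma_\mu\equiv-\sin\theta_k\,a_\mu+\cos\theta_k\,\bar a_\mu.$$

The operator $\bar\gamma_\mu$ anticommutes with every $\gamma^\dagger$, so it creates a quasiparticle. Assumption (A) gives $\{\bar\gamma_{k\alpha},\gamma_{-k\beta}\}=\{\bar a_{k\alpha},a_{-k\beta}\}$. Hence the $\bar\gamma_{k\alpha}$ are an $\epsilon$-independent unitary rotation of the $\gamma_{-k\beta}^\dagger$.

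Let $\sum^+$ run over all $\alpha$ and over one momentum from each pair $\pm k$. Then $N=\sum^+N_\mu$ and $H_0=\sum^+\omega_kN_\mu$, where $N_\mu=\gamma_\mu^\dagger\gamma_\mu+\bar\gamma_\mu\bar\gamma_\mu^\dagger$. With a prime denoting $d/d\epsilon$, define

$$\Theta={\sum}^+\theta_k'\,\gamma_\mu^\dagger\bar\gamma_\mu,\qquad D=i(\Theta-\Theta^\dagger),\qquad \nabla O=\partial_\epsilon O-i[D,O].$$

Direct calculation gives $\nabla\gamma_\mu=\nabla\bar\gamma_\mu=0$, so $\nabla$ differentiates the coefficients of an operator expanded in quasiparticles. For any $O$,

$$\langle O\rangle'=\langle\nabla O\rangle+i\langle[\tau_QH+D,O]\rangle. \tag{10}$$

We note that $|\theta_k'|\le C\omega_k^{-1/2}$ and $|\theta_k''|\le C\omega_k^{-1}$. An overline on a function of $k$ will denote the average $L^{-d}\sum_k$. Integration by parts against $\rho$, using Eq. (4) and its consequence $\rho(\lambda)\le C\lambda^{2\kappa}$, yields

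$$\overline{(f^2+\epsilon^2)^{-1}}\le C|\epsilon|^{2\kappa-2},\qquad \overline{(f^2+\epsilon^2)^{-a}}\le C|\epsilon|^{\sigma-2a}\quad(a=2,3). \tag{11}$$

We need two estimates on local operators. First, let $Q=\sum^+(a_\mu^\dagger,\bar a_\mu^\dagger)Q_\mu(a_\mu,\bar a_\mu)^T$ with $\|Q_\mu\|\le g_k=g_{-k}$. If $O$ is even and supported on a bounded number of sites, then

$$\|[Q,O]\|\le C\|O\|\big(\overline{g^2}\big)^{1/2},\quad \|[Q,q_j]\|\le C\big(\overline{\omega g^2}\big)^{1/2},\quad \|[[Q,q_j],O]\|\le C\|O\|\,\overline{\sqrt\omega\,g}. \tag{12}$$

Indeed, commutation with $Q$ acts on the span of the $c_{k\beta},c_{-k\beta}^\dagger$ as a matrix of norm at most $g_k$. These spans are mutually orthogonal. The squared components of $c_j$ and $q_j$ in each of them are $L^{-d}$ and $\omega_kL^{-d}$. The norm of a linear fermionic operator is comparable to the Euclidean norm of its coefficients. This proves the second bound, and also the first after $O$ is expanded in monomials. For the third, each real-space coefficient of $[Q,q_j]$ is at most $\overline{\sqrt\omega\,g}$, and only those in the support of $O$ contribute.

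Second, by (C) every term of the normally ordered $W_j(0)$ ends in an annihilation operator. Therefore, for any vector $\phi$,

$$\|W_j\phi\|^2\le C\sum_{l\sim j}\|c_l\phi\|^2+C\epsilon^2\|\phi\|^2,$$

where $l$ runs over the support of $W_j$. Split $c_l=c_l^-+c_l^+$ into the parts that annihilate and create quasiparticles. Then $\sum_l(c_l^-)^\dagger c_l^-\le N$, and Eq. (11) gives $\|c_l^+\|^2\le C\,\overline{\sin^2\theta}\le C|\epsilon|^{2\kappa}$. Consequently,

$$\|W_j\phi\|^2\le C\sum_{l\sim j}\|c_l^-\phi\|^2+C|\epsilon|^{2\kappa}\|\phi\|^2. \tag{13}$$

### 2.3. Rate of change of the excitation energy

We now prove that, for $\epsilon\ne0$ and on the whole Hilbert space,

$$\pm(\nabla H-2\epsilon N)\le C|\epsilon|^{\kappa-1}H, \tag{14}$$

$$\epsilon^2N\le(1+C|\epsilon|^\kappa)H. \tag{15}$$

The exact leading coefficients matter. A bound $\nabla H\le CH/|\epsilon|$ with unspecified $C$ would cost an unspecified power of $\tau_Q$ after integration.

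Let $y_j=L^{-d/2}\sum_ke^{ik\mathbf r}y_k\gamma_{k\alpha}$ have a symbol with $|y_k|\le C|\epsilon|/\sqrt{\omega_k}$. Then $\sum_jy_j^\dagger y_j\le CN$, and $\|y_j\|\le C|\epsilon|^\kappa$ by Eq. (11). Since $y_j$ and $c_l^-$ anticommute, $\|c_l^-y_j\phi\|\le\|y_j\|\,\|c_l^-\phi\|$. Inserting this into Eq. (13), we obtain for any normalised $\phi$

$$\sum_j\|W_jy_j\phi\|^2\le C|\epsilon|^{2\kappa}\langle N\rangle_\phi\le C|\epsilon|^{2\kappa-2}\langle H\rangle_\phi. \tag{16}$$

The small factor comes from Fermi statistics and requires no smallness of $W_j$.

The operator $r_j=\nabla q_j$ is of this type, with symbol $\epsilon b_k^2/\sqrt{\omega_k}$. We have

$$\nabla H=2\epsilon\sum_\mu b_k^2\gamma_\mu^\dagger\gamma_\mu+\sum_j\left(q_j^\dagger W_jr_j+{\rm h.c.}\right)+\sum_jq_j^\dagger(\nabla W_j)q_j.$$

The first sum differs from $2\epsilon N$ by at most $CH$, because $b_k^2=1+O(f_k^2)$. The second is bounded by $C|\epsilon|^{\kappa-1}H$, by Eq. (16) and the Schwarz inequality. In the third, Eqs. (11) and (12) give $\|\nabla W_j\|\le C|\epsilon|^{\kappa-1}$. This proves Eq. (14).

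In view of Eq. (3), it suffices to prove Eq. (15) for small $|\epsilon|$, when $\omega_k\ge\epsilon^2$. Take $y_k=\epsilon/\sqrt{\omega_k}$, so that $\sum_jy_j^\dagger q_j=\epsilon N$ and $\sum_jy_j^\dagger y_j\le N$. Estimating the terms that contain $W_jy_j$ by Eq. (16), we find

$$0\le\sum_j(q_j-\epsilon y_j)^\dagger(1+W_j)(q_j-\epsilon y_j)\le H-\epsilon^2N+C|\epsilon|^\kappa H,$$

which is Eq. (15).

### 2.4. KZM from a differential inequality

Let $\delta(\epsilon)=\tau_Q^{-1}|\epsilon|^{\sigma/2-2}$. Since $|\langle\gamma_\mu^\dagger\bar\gamma_\mu\rangle|\le\|\gamma_\mu\psi\|$, the Schwarz inequality and Eq. (11) give

$$\frac{|\langle D\rangle|}{\tau_QV}\le\frac C{\tau_Q}\big(\overline{\theta'^2/\omega}\big)^{1/2}\sqrt e\le C_1\delta\sqrt e,\qquad \frac{|\langle\nabla D\rangle|}{\tau_QV}\le\frac{C\delta\sqrt e}{|\epsilon|}. \tag{17}$$

Define a corrected energy density

$$\Psi=e+\frac{\langle D\rangle}{\tau_QV}+C_1^2\delta^2.$$

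It lies between $\frac12$ and $\frac32$ times $e+C_1^2\delta^2$, and $|\Psi-e|\le C\delta\sqrt\Psi$. For $O=H+D/\tau_Q$ the commutator in Eq. (10) vanishes. Equations (14) and (17) therefore give

$$\Psi'\le2\epsilon\,n_{\rm ex}+C|\epsilon|^{\kappa-1}\Psi+C\delta\sqrt\Psi/|\epsilon|. \tag{18}$$

We treat the three stages of KZM in turn.

**First adiabatic stage, $\epsilon\le-\hat\epsilon$.** The first term in Eq. (18) is not positive, so

$$(\sqrt\Psi)'\le C|\epsilon|^{\kappa-1}\sqrt\Psi+C\delta/|\epsilon|.$$

Initially $\sqrt\Psi=C_1\delta$. The function $|\epsilon|^{\kappa-1}$ is integrable. Because $\sigma<4$, the integral of $\delta/|\epsilon|$ from $\epsilon_i$ to $\epsilon$ is at most $C\delta(\epsilon)$. Gronwall's inequality and Eq. (3) give

$$e\le C\delta^2,\qquad n_{\rm ex}\le C\hat\epsilon^{\,\sigma}|\epsilon/\hat\epsilon|^{\sigma-6}. \tag{19}$$

**Impulse stage, $|\epsilon|\le\hat\epsilon$.** Here we rotate only the modes with $f_k>\hat\epsilon$. Let $D^>$ be their contribution to $D$, and let $\nabla^>$ be the corresponding derivative. Equation (10) holds with these replacements. On these modes $\omega_k\ge(f_k^2+\hat\epsilon^2)/2$. Hence Eq. (17) holds for $D^>$ with $|\epsilon|$ replaced by $\hat\epsilon$, and with $\delta$ replaced by $\hat\delta=\hat\epsilon^{1+\sigma/2}$.

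Now $\nabla^>q_j=r_j^>+r_j^<$. The first term is the part of $r_j$ with $f_k>\hat\epsilon$. The second has Fourier components $b_k\bar a_\mu$ with $f_k\le\hat\epsilon$. Equations (3), (4) and (12) give

$$\sum_j\|r_j^>\psi\|^2\le C\hat\epsilon^{-2}\langle H\rangle,\qquad \|r_j^<\|\le C\hat\epsilon^{\,\sigma/2},\qquad \|\nabla^>W_j\|\le C/\hat\epsilon.$$

It follows that $|\langle\nabla^>H\rangle|/V\le C(e+\hat\delta\sqrt e)/\hat\epsilon$. The corrected energy built from $D^>$ and $\hat\delta$ thus obeys $\Psi'\le C\Psi/\hat\epsilon$. It grows by a bounded factor across this stage, so

$$e\le C\hat\epsilon^{\,2+\sigma},\qquad n_{\rm ex}\le\rho(\hat\epsilon)+Ce/\hat\epsilon^2\le C\hat\epsilon^{\,\sigma}.$$

**Second adiabatic stage, $\epsilon\ge\hat\epsilon$.** We return to the original $\Psi$. Inserting Eq. (15) into Eq. (18), we find

$$\Psi'\le(2/\epsilon+C\epsilon^{\kappa-1})\Psi+C\delta\sqrt\Psi/\epsilon.$$

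The term $2/\epsilon$ disappears when we pass to $\sqrt\Psi/\epsilon$. For $R\ge1$ and $\epsilon\ge R\hat\epsilon$, integration gives

$$\frac{\sqrt{\Psi(\epsilon)}}\epsilon\le\exp(C\epsilon^\kappa)\left[\frac{\sqrt{\Psi(R\hat\epsilon)}}{R\hat\epsilon}+C\hat\epsilon^{\,\sigma/2}R^{\sigma/2-3}\right]. \tag{20}$$

With $R=1$ we obtain $\Psi\le C\epsilon^2\hat\epsilon^{\,\sigma}$. Together with Eq. (3), this completes the proof of (i).

### 2.5. The scaling function from independent two-level systems

When $W_j=0$ the state is $\psi^0=\prod^+(u_k+v_k\gamma_\mu^\dagger\bar\gamma_\mu)\Omega$, with $u_k'=-\theta_k'v_k$ and $v_k'=\theta_k'u_k-2i\tau_Q\omega_kv_k$. These are exactly Eqs. (5) in the variables

$$\lambda=b_k^{-1/3}f_k/\hat\epsilon,\qquad x=b_k^{2/3}\epsilon/\hat\epsilon.$$

The coupling $\lambda/E$ is integrable in $x$. Therefore $p(\lambda,x)$ exists and is continuous for $\lambda>0$ and $x\in(-\infty,\infty]$. Starting at a finite $x_0<0$ changes $|v|$ by at most $\lambda/|x_0|$.

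With $\beta=\lambda/2E^2$, Eqs. (5) imply

$$\left(\frac d{dx}+2iE\right)(v+i\beta u)=i\frac{d\beta}{dx}u-i\frac{\beta\lambda}Ev.$$

Integration gives $|v|\le C\lambda^{-3}$ for any starting point. Hence $p_k\equiv|v_k|^2\le C\min[1,(\hat\epsilon/f_k)^6]$. By Eq. (4), very small and very large values of $f_k/\hat\epsilon$ contribute uniformly little to $\hat\epsilon^{-\sigma}\overline p$. On the remaining modes $b_k\to1$. Thus, in the KZ limit with $\epsilon/\hat\epsilon\to x$,

$$\hat\epsilon^{-\sigma}n_{\rm ex}^0=\hat\epsilon^{-\sigma}\,\overline p\to A\mathcal F(x). \tag{21}$$

Dominated convergence also gives $\mathcal F(x)\to\mathcal F(\infty)<\infty$.

It remains to show that $\mathcal F(\infty)>0$. Put $\tilde u=(\lambda v-xu)/\sqrt E$ and $\tilde v=-(\lambda u+xv)/(\lambda\sqrt E)$. Then

$$\sqrt E\,v=\lambda(\tilde u-x\tilde v),\qquad \frac{d\tilde u}{dx}=-2i\lambda^2(\tilde u-x\tilde v),\qquad \frac{d\tilde v}{dx}=2ix(\tilde u-x\tilde v).$$

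Fix $R$ and let $\lambda\to0$. At $x=-R$ we have $|v|\le\lambda/R$ and $u\to1$, so $|\tilde v|\le2/R$ and $\tilde u\to1$. Therefore $\tilde u\to1$ uniformly on $[-R,R]$, and the equation for $\tilde v$ is solved with the integrating factor $\exp(2ix^3/3)$. Beyond $x=R$, $|v|$ changes by at most $\lambda/R$. Hence

$$\liminf_{\lambda\to0}\frac{\sqrt{p(\lambda,\infty)}}\lambda\ge4\left|\int_0^Rx\sin\frac{2x^3}3\,dx\right|-\frac4R.$$

As $R\to\infty$ the right side tends to $\sqrt3\,(2/3)^{1/3}\Gamma(2/3)>0$. Thus $p(\lambda,\infty)\ge c$ on some interval $I$ of $\lambda$, and $\mathcal F(\infty)>0$.

### 2.6. KZM with interactions in the critical region

We compare $\psi$ with $\psi^0$ by counting quasiparticles on top of $\psi^0$. Let

$$d_\mu=u_k\gamma_\mu-v_k\bar\gamma_\mu,\qquad \bar d_\mu=v_k^*\gamma_\mu+u_k^*\bar\gamma_\mu,\qquad M_\mu=d_\mu^\dagger d_\mu+\bar d_\mu\bar d_\mu^\dagger.$$

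Each $M_\mu$ is the initial $N_\mu$ transported by the free evolution, so it is a constant of that evolution. The only state annihilated by $M=\sum^+M_\mu$ is $\psi^0$. The definitions also give

$$M_\mu\le2N_\mu+4p_k. \tag{22}$$

Set $R=\hat\epsilon^{-\kappa/16}$ and $\Lambda=R^2\hat\epsilon$, and consider $|\epsilon|\le R\hat\epsilon$. Split $M=M^<+M^>$ according to whether $f_k\le\Lambda$. Equation (22) and the bounds (7) and (19), applied to both evolutions, give

$$\frac{\langle M^>\rangle}V\le\frac{C(e+e^0)}{\Lambda^2}\le\frac{C\hat\epsilon^{\,\sigma}}{R^2},\qquad \left.\frac{\langle M^<\rangle}V\right|_{\epsilon=-R\hat\epsilon}\le\frac{C\hat\epsilon^{\,\sigma}}{R^2}.$$

The remaining part obeys $\langle M^<\rangle'=i\tau_Q\langle[H_1,M^<]\rangle$. Put $\chi_j=[q_j,M^<]$. Equations (4) and (12) give

$$\|\chi_j\|\le C\Lambda^{1+\sigma/2},\qquad \|[W_j,\chi_j]\|\le C\Lambda^{1+\sigma},\qquad \|[W_j,M^<]\|\le C\Lambda^{\sigma/2}.$$

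From Eqs. (7) and (13) we have $e\le C\Lambda^{2+\sigma}$ and $\sum_j\|W_j\psi\|^2\le CV\Lambda^{2\kappa}$. Writing $W_j\chi_j=\chi_jW_j+[W_j,\chi_j]$, we obtain

$$\frac{|\langle[H_1,M^<]\rangle|}V\le C\sqrt e\left(\Lambda^{1+\sigma/2+\kappa}+\Lambda^{1+\sigma}\right)+C\Lambda^{\sigma/2}e\le C\Lambda^{2+\sigma+\kappa}.$$

The total change of $\langle M^<\rangle/V$ is therefore at most $C\tau_QR\hat\epsilon\Lambda^{2+\sigma+\kappa}\le CR^{14}\hat\epsilon^{\,\sigma+\kappa}$. With our choice of $R$,

$$\langle M\rangle\le C\eta\,\hat\epsilon^{\,\sigma}V,\qquad \eta\equiv\hat\epsilon^{\,\kappa/8},\qquad |\epsilon|\le\hat\epsilon^{\,1-\kappa/16}. \tag{23}$$

Since $\gamma_\mu=u_k^*d_\mu+v_k\bar d_\mu$ and $\|\bar d_\mu\psi\|^2=1-\|\bar d_\mu^\dagger\psi\|^2$, the norm $\|\gamma_\mu\psi\|$ differs from $|v_k|$ by at most $\sqrt{2\langle M_\mu\rangle}$. The same holds for $\|\bar\gamma_\mu^\dagger\psi\|$. By the triangle inequality,

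$$\left|\sqrt{n_{\rm ex}}-\sqrt{n_{\rm ex}^0}\right|\le2\sqrt{\langle M\rangle/V}.$$

Equations (21) and (23) now prove Eq. (8).

To obtain Eq. (9), take a fixed $R$ and integrate Eq. (18) from $\hat\epsilon$ to $R\hat\epsilon$. Equations (7) and (8) give

$$\limsup\frac{\Psi(R\hat\epsilon)}{R^2\hat\epsilon^{\,2+\sigma}}\le\frac{2A}{R^2}\int_1^Rx\,\mathcal F(x)\,dx+\frac CR.$$

The right side tends to $A\mathcal F(\infty)$ as $R\to\infty$. We insert this into Eq. (20), note that $\Psi-e=o(\hat\epsilon^{\,\sigma})$ at $\epsilon_f$, and apply Eq. (15). This completes the proof of (ii).

### 2.7. Fidelity after a complete transition

Let $\phi$ be the final ground state evolved backwards from $\epsilon_f$. By unitarity, $P_{\rm GS}=|\langle\phi(0)|\psi(0)\rangle|^2$. The complex conjugate of $\phi(-\epsilon)$ is a forward ramp for the model $F^*,-G^*,W_j^*(-\epsilon)$, which also satisfies (A)–(C). At $\epsilon=0$, Eq. (23) therefore holds both for $\psi$ and for $\phi$. For $\phi$ it involves the operators $\tilde M_\mu$ that count quasiparticles on top of the free backward state $\phi^0$.

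Let $K=\hat\epsilon^{\,\sigma}V=s(L/\hat\xi)^d$. There are two cases.

**Small systems, $K\le\eta^{-1/2}$.** Here $\langle M\rangle\le C\eta^{1/2}$. Since $M\ge1-|\psi^0\rangle\langle\psi^0|$, the state $\psi$ is within $C\eta^{1/4}$ of $\psi^0$ in norm, up to a phase. The same holds for $\phi$ and $\phi^0$. Thus $|P_{\rm GS}-P_{\rm GS}^0|\le C\eta^{1/4}$.

**Large systems, $K>\eta^{-1/2}$.** By Eq. (4), at least $cK$ of the pairs $\mu$ have $\lambda\in I$. By Section 2.5, these pairs have $p_k(\epsilon_f)\ge c$. Select the $J=\lceil\eta^{-1/4}\rceil$ of them with the smallest values of $\langle M_\mu\rangle_\psi+\langle\tilde M_\mu\rangle_\phi$. By Eq. (23), the selected values add up to at most $CJ\eta\le C\eta^{3/4}$.

Let $\Pi$ and $\tilde\Pi$ project on the joint kernels of the selected $M_\mu$ and $\tilde M_\mu$. Projectors of different pairs commute. For a single pair, the squared overlap of the two free states is $1-p_k(\epsilon_f)$. Hence

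$$\|(1-\Pi)\psi\|^2+\|(1-\tilde\Pi)\phi\|^2\le C\eta^{3/4},\qquad \|\tilde\Pi\,\Pi\|^2\le(1-c)^J.$$

It follows that $P_{\rm GS}\le C\eta^{3/4}$. The same bound holds for $P_{\rm GS}^0=\prod^+[1-p_k(\epsilon_f)]$.

The two cases prove the uniform estimate in (iii). If $K\to0$, then $1-P_{\rm GS}\le\langle N\rangle\le CK\to0$. If $K\to\infty$, then $P_{\rm GS}^0\le(1-c)^{cK}\to0$. Finally, take $L$ close to a large fixed multiple of $\hat\xi$. Then $\langle N\rangle\ge1-P_{\rm GS}\ge c$, so $n_{\rm ex}(\epsilon_f)\ge c\hat\epsilon^{\,\sigma}$. This completes the proof of (iii).

### 2.8. Survival of excitations in the gapped phase

Under the assumption of (iv), $H$ conserves $N$ and the total momentum. The ramp still changes $N$, since Eq. (10) gives $\langle N\rangle'=4\,{\rm Re}\langle\Theta\rangle$. We remove this term by solving a two-body problem at each $\epsilon>0$.

The states with two quasiparticles and zero total momentum are the vectors $B\Omega$, where

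$$B={\sum_{k,\alpha}}^+\sum_\beta B_{k,\alpha\beta}\,\gamma_{k\alpha}^\dagger\bar\gamma_{k\beta}.$$

On this sector $H\ge wH_0>0$. We define $B$ by $HB\Omega=\Theta\Omega$. Differentiation in the moving frame gives

$$H(\nabla B)\Omega=(\nabla\Theta)\Omega-(\nabla H)B\Omega.$$

Equations (3) and (14) imply $\|H^{-1/2}(\nabla H)H^{-1/2}\|\le C/\epsilon$. Using $H^{-1}\le w^{-1}H_0^{-1}$ and Eq. (11), we find

$${\sum_k}^+\omega_k|B_k|^2\le CV\epsilon^{\sigma-4},\qquad {\sum_k}^+\omega_k|B_k'|^2\le CV\epsilon^{\sigma-6}, \tag{24}$$

where $|B_k|$ is the Hilbert–Schmidt norm. The Schwarz inequality and Eq. (7) then give

$$|\langle B\rangle|+\epsilon\,|\langle\nabla B\rangle|\le CV\epsilon^{\sigma/2-3}\hat\epsilon^{\,\sigma/2}. \tag{25}$$

The operator $B$ commutes with every $q_l^\dagger$. By Eq. (24), $[q_l,B]$ is a creation operator of norm at most $C\epsilon^{\sigma/2-2}$. In each term of $[H,B]$ we move this operator to the left of the remaining factors $q$. The terms left without any $q$ create a pair. Their sum is $\Theta$, as can be seen by applying it to $\Omega$. All other terms have the form $q_j^\dagger O_{jl}q_l$, with $l$ near $j$ and $\|O_{jl}\|\le C\epsilon^{\sigma/2-2}$. Therefore

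$$[H,B]=\Theta+\mathcal R,\qquad |\langle\mathcal R\rangle|\le C\epsilon^{\sigma/2-2}\langle H\rangle.$$

The other commutator in Eq. (10) is

$$i[D,B]=[\Theta^\dagger,B]={\sum_{k,\alpha}}^+\sum_\beta\theta_k'B_{k,\alpha\beta}\left(\delta_{\alpha\beta}-\gamma_{k\alpha}^\dagger\gamma_{k\beta}-\bar\gamma_{k\beta}\bar\gamma_{k\alpha}^\dagger\right).$$

Its constant term equals $\langle\Theta\Omega|H^{-1}|\Theta\Omega\rangle$ and is real. Since $|\theta_k'|\le C/\epsilon$, the expectation of the rest obeys the same bound as $\langle\nabla B\rangle$.

Now put $\tilde n=n_{\rm ex}-4\,{\rm Im}\langle B\rangle/(\tau_QV)$. Equation (25) and the imaginary part of Eq. (10) for $O=B$ yield

$$|\tilde n-n_{\rm ex}|\le C\hat\epsilon^{\,\sigma}(\epsilon/\hat\epsilon)^{\sigma/2-3},\qquad |\tilde n'|\le C\epsilon^{\sigma/2-2}e+\frac{C\hat\epsilon^{\,\sigma}}\epsilon(\epsilon/\hat\epsilon)^{\sigma/2-3}. \tag{26}$$

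We integrate from $R\hat\epsilon$ to $\epsilon_f$ and use Eq. (7):

$$|n_{\rm ex}(\epsilon_f)-n_{\rm ex}(R\hat\epsilon)|\le C\hat\epsilon^{\,\sigma}\left(\epsilon_f^{1+\sigma/2}+R^{\sigma/2-3}\right).$$

Taking the KZ limit with Eq. (8), and then letting $R\to\infty$, proves the last statement of (iv). It also gives the lower bound for $\epsilon_f\le\epsilon_*$, where $\epsilon_*$ is a small constant.

On $[\epsilon_*,1]$ we use $e\le Cn_{\rm ex}$ in Eq. (26) and obtain $\tilde n'\ge-C\tilde n-o(\hat\epsilon^{\,\sigma})$. By Gronwall's inequality the lower bound persists, with a smaller constant, up to $\epsilon=1$. This completes the proof of the Theorem. ∎

### 2.9. XYZ chain: transition along the factorising line

In one dimension take $q_j=\frac12[c_{j+1}-c_j+\epsilon(c_j^\dagger+c_{j+1}^\dagger)]$. Then $f_k=|\sin(k/2)|$ and $b_k=|\cos(k/2)|$. Assumptions (A) and (B) hold with $z=2$, $\nu=1$ and $A=2/\pi$. The Jordan–Wigner transformation maps the fermions to the even-parity sector of a periodic spin chain. In terms of Pauli matrices $X,Y,Z$,

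$$h_j\equiv q_j^\dagger q_j=\tfrac18\left[2(1+\epsilon^2)-(1+\epsilon)^2X_jX_{j+1}-(1-\epsilon)^2Y_jY_{j+1}-(1-\epsilon^2)(Z_j+Z_{j+1})\right].$$

The ramp leads from a ferromagnet ordered along $y$ to one ordered along $x$. At $\epsilon=1$ we have $\omega_k=1$, so $N=\frac12\sum_j(1-X_jX_{j+1})$ is exactly the number of kinks.

The choice $W_j=\frac U2(1-Z_jZ_{j+1})$ satisfies (C) for every $U>-1$. Since $q_j$ anticommutes with $Z_jZ_{j+1}$, we have $q_j^\dagger W_jq_j=\frac U2h_j(1+Z_jZ_{j+1})$. Up to a constant,

$$H=-\tfrac18\sum_j\left(J_xX_jX_{j+1}+J_yY_jY_{j+1}+J_zZ_jZ_{j+1}+hZ_j\right),$$

$$J_{x,y}=1+\epsilon^2\pm2(1+U)\epsilon,\qquad J_z=-U(1+\epsilon^2),\qquad h=2(1+U)(1-\epsilon^2).$$

This is the line studied in Refs. [10, 11]. Shiraishi [17] proved that the XYZ chain has no non-trivial local conserved quantities when $J_x,J_y,J_z,h$ are non-zero and $J_x\ne J_y$. For $U\ne0$ this applies at all but finitely many points of the ramp.

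By the Theorem, a ramp from $\epsilon=-1$ to $\epsilon=1$ leaves a kink density of at most $C\tau_Q^{-1/3}$ in a chain of any length. In the critical region, for every $U>-1$,

$$\tau_Q^{1/3}\,n_{\rm ex}\big(x\tau_Q^{-1/3}\big)\to\frac2\pi\int_0^\infty p(\lambda,x)\,d\lambda.$$

The complete ramp becomes adiabatic at $\tau_Q$ of order $L^3$.

A second choice is $W_j=Uh_{j+2}$ with $U>-1$, which gives $H=\sum_j(h_j+Uh_jh_{j+2})$. Part (iv) applies to this chain. In the thermodynamic limit its final kink density lies between $c\tau_Q^{-1/3}$ and $C\tau_Q^{-1/3}$.

### 2.10. Fermions in two and three dimensions

Take $G=1$. In two dimensions let $s=1$ and $F_k=\sin k_1+i\sin k_2$. In three dimensions let $s=2$ and $F_k=(X\sin k_1+Y\sin k_2+Z\sin k_3)Y$, with the Pauli matrices acting on the species index. In both cases $F^T=-F$ and $f_k^2=\sum_a\sin^2k_a$, so (A) and (B) hold with $m=1$.

Parts (i)–(iii) apply to $W_j=\sum_lU_{jl}c_l^\dagger c_l$ with any bounded couplings $U_{jl}\ge0$ of finite range. For $W_j=\sum_lU_{jl}q_l^\dagger q_l$ with such couplings chosen translationally invariant, part (iv) applies as well. The final density is then of order $\tau_Q^{-2/3}$ in two dimensions and $\tau_Q^{-1}$ in three.

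### 2.11. Summary

In these models each stage of the adiabatic-impulse-adiabatic picture can be replaced by an inequality. The excitation stays small on the approach to the critical point, and the energy density is at most of order $\hat\epsilon^{\,2+\sigma}$ in the impulse stage. Afterwards the bound on the energy grows only in proportion to the gap. These bounds keep the gas of excitations dilute enough for the interaction to drop out of the scaling function and of the final fidelity.

## 3. Open problems

- For a general interaction, including the XYZ chain, we have not proved a matching lower bound on $n_{\rm ex}$ at fixed $\epsilon_f$ in the thermodynamic limit. Our lower bounds for that case concern the window of part (ii) and systems of size comparable to $\hat\xi$. The missing step is to exclude substantial annihilation of quasiparticles during the remaining time of order $\tau_Q$.

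- Our critical points are frustration-free and have a Gaussian scaling limit. The method does not cover the transverse-field Ising model in two or more dimensions. It would be interesting to know whether analogues of Eqs. (14) and (15) hold there.
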